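\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Short Proofs for the Openness\\ of Plane Straight-Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane straight-line graph is \emph{$\varphi$-open} if every vertex has an angle of size at least $\varphi$ that is free of edges. Aichholzer et al.\ proved that every finite planar point set in general position has a $\frac{5\pi}{3}$-open spanning tree, and that this bound is tight. We give a short proof. It chooses three points of the set that maximize $|p_0+\omega p_1+\omega^2p_2|$, where $\omega=e^{2\pi i/3}$, and reads off a crossing-free tree whose only inner vertices are among these three. We also shorten the proofs of the bounds for triangulations, for spanning trees of degree at most three, and for spanning paths on general point sets.
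\end{abstract}

\section{Introduction}

Suppose that a finite set of points is to be connected by non-crossing segments so that the edges at every point fit into a narrow wedge. Aichholzer et al.~\cite{A} determined how narrow the wedges can be for several classes of graphs. Their central result is that wedges of angle $\frac{\pi}{3}$ always suffice for a spanning tree, and that no smaller angle does. The main purpose of this paper is a simpler proof of that theorem.

\paragraph{Background.}
The question arose in~\cite{A} as a quantitative form of pointedness, the property that every vertex has an incident angle larger than $\pi$. It arose independently in the study of wireless networks, where the wedges model directional antennas and crossings are allowed~\cite{CKLR}. Later work has mostly looked for short trees with bounded angles; see~\cite{AK}.

\paragraph{Related Work.}
We know of three proofs that the angle $\frac{\pi}{3}$ suffices. The proof in~\cite{A} encloses the points in a box aligned with a diameter. It then finds a backbone path of up to five vertices by a deeply nested case distinction. Carmi et al.~\cite{CKLR} proved the version in which crossings are allowed.

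The simplest earlier proof, and the one closest to ours, is due to Ackerman, Gelander, and Pinchasi~\cite{AGP}. Their Ice-Cream Lemma provides an enclosing wedge whose two contact points are equally far from its apex. It is proved by maximizing an area over a continuous family of wedges and estimating the effect of a small rotation. They complete the wedge to a circumscribed equilateral triangle and, distinguishing two configurations, join three contact points by a path to which all other points are attached. They do not address crossings.

We keep their idea of a path on three contact points of an equilateral triangle, but we use a \emph{largest} circumscribed triangle. It is found by a maximization over finitely many triples, so no limiting argument is needed. Apart from a trivial star, only one configuration occurs, and the tree is plane because its three stars lie in disjoint convex regions. The connection between largest circumscribed equilateral triangles and the Fermat--Torricelli point, which underlies Lemma~\ref{lem:triple}, is classical; see~\cite{DZH,IT} for background. All proofs below are self-contained.

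\paragraph{Definitions and Notation.}
Throughout, $S$ is a finite non-empty set in the plane with no three points on a line, and $\CH(S)$ is its convex hull. All graphs on $S$ have straight edges. Such a graph is \emph{plane} if edges meet only in common endpoints. The edges at a vertex divide the full angle around it into its \emph{incident angles}; a vertex of degree at most one has the incident angle $2\pi$. A plane graph is \emph{$\varphi$-open} if each vertex has an incident angle of at least $\varphi$. For $\alpha<\pi$, a plane graph is therefore $(2\pi-\alpha)$-open exactly if the edges at each vertex lie in a closed wedge of angle $\alpha$ with apex at that vertex. Angles $\angle abc$ are unsigned and lie in $[0,\pi]$.

\paragraph{Results.}
Table~\ref{tab:results} lists the bounds that we prove, all of which are due to~\cite{A}. The main contribution is the proof for general spanning trees in Section~\ref{sec:general}, which depends only on Lemma~\ref{lem:triple}. The other three proofs are shortened forms of the inductions in~\cite{A}, and we indicate in each case what has changed. We do not revisit paths on sets in convex position, for which~\cite{A} already has a brief counting argument.

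\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
Triangulations & Trees & Trees of degree $\le 3$ & Paths\\\hline
$\frac{2\pi}{3}$ (tight) & $\frac{5\pi}{3}$ (tight) & $\frac{3\pi}{2}$ (tight) & $\frac{5\pi}{4}$\\\hline
\end{tabular}
\caption{Openness that can be achieved on every point set in general position.}
\label{tab:results}
\end{table}

\section{Triangulations}

As in~\cite{A}, we insert points one at a time. Choosing a largest angle replaces the hexagon argument used there.

\begin{theorem}
Every set $S$ with $|S|\ge3$ has a $\frac{2\pi}{3}$-open triangulation. The bound is best possible.
\end{theorem}

\begin{proof}
Triangulate the polygon $\CH(S)$; its vertices have an outer angle larger than $\pi$. While some triangle has points of $S$ in its interior, choose such a point $x$ and a side $uv$ of the triangle so that $\angle uxv$ is largest, and join $x$ to the three corners. The three angles at $x$ sum to $2\pi$, so $\angle uxv\ge\frac{2\pi}{3}$. A point of $S$ inside the triangle $uxv$ would give a larger angle. Hence this triangle is never subdivided, and $x$ keeps its angle.

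For tightness, take the center of an equilateral triangle and a tiny cluster at each corner. In a triangulation all angles at the center are less than $\pi$, so the center has a neighbor in each cluster. Its largest incident angle thus tends to $\frac{2\pi}{3}$ as the clusters shrink.
\end{proof}

\section{Spanning Trees}

We first choose coordinates that suit the point set. Section~\ref{sec:general} uses them to build the tree, and Section~\ref{sec:degree} treats trees of bounded degree.

\begin{lemma}\label{lem:triple}
There are affine coordinates $(\xi,\eta)$ whose positive quadrant is a wedge of angle $\frac{\pi}{3}$, and points $a,b,c\in S$, not necessarily distinct, such that
\[
\xi(b)=\min_S\xi,\qquad \eta(c)=\min_S\eta,\qquad \xi(c)\le\xi(a),\qquad \eta(b)\le\eta(a).
\]
\end{lemma}

\begin{proof}
Identify the plane with $\mathbb C$ and let $\omega=e^{2\pi i/3}$. Choose $(p_0,p_1,p_2)\in S^3$ so that
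\[
\sigma=p_0+\omega p_1+\omega^2p_2
\]
has the largest possible modulus. Rotate $S$ so that $\sigma$ is real and non-negative. Then $p_j$ maximizes $f_j(p)=\re(\omega^jp)$ over $S$, since otherwise replacing $p_j$ would increase $\re\sigma$, and hence $|\sigma|$.

Next translate $S$ so that $\im p_0=\im(\omega p_1)=0$; these are two independent linear conditions on the translation. As $1+\omega+\omega^2=0$, this does not change $\sigma$. So all three numbers $r_j=\omega^jp_j$ are real, and
\[
f_k(p_j)=\re(\omega^{k-j}r_j)=-r_j/2\qquad\text{for }k\ne j.
\]
Let $r_j$ be the largest of the three, let $k,l$ be the other two indices, and put
\[
a=p_j,\qquad b=p_k,\qquad c=p_l,\qquad \xi=-f_k,\qquad \eta=-f_l.
\]
Then $b$ minimizes $\xi$ and $c$ minimizes $\eta$. Moreover $\xi(c)=r_l/2\le r_j/2=\xi(a)$ and $\eta(b)=r_k/2\le r_j/2=\eta(a)$. The gradients of $\xi$ and $\eta$ form an angle of $\frac{2\pi}{3}$, so the quadrant $\{\xi\ge0,\ \eta\ge0\}$ has angle $\frac{\pi}{3}$.
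\end{proof}

Geometrically, the lines $f_j=r_j$ bound a largest equilateral triangle circumscribed about $S$, and the normals at the contact points $p_j$ meet in the origin.

\subsection{General Spanning Trees}\label{sec:general}

\begin{theorem}\label{thm:tree}
Every set $S$ has a $\frac{5\pi}{3}$-open plane spanning tree. The bound is best possible: for all $n\ge3$ and $\varepsilon>0$, some set of $n$ points has no $(\frac{5\pi}{3}+\varepsilon)$-open spanning tree.
\end{theorem}

\begin{proof}
Take $\xi,\eta,a,b,c$ from Lemma~\ref{lem:triple}, and write $p\preceq q$ if $\xi(p)\le\xi(q)$ and $\eta(p)\le\eta(q)$. The sets $\{q:q\succeq p\}$ and $\{q:q\preceq p\}$ are wedges of angle $\frac{\pi}{3}$ with apex $p$. It therefore suffices to find a plane spanning tree in which the neighbors of each vertex $p$ are all $\succeq p$ or all $\preceq p$.

If some point of $S$ minimizes both coordinates, take the star centered at it. Otherwise
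\[
\xi(b)<\xi(c)\le\xi(a)\qquad\text{and}\qquad\eta(c)<\eta(b)\le\eta(a),
\]
so $a,b,c$ are distinct and $b,c\preceq a$. The line $ab$ and the ray from $a$ through $c$ cut the plane into three open convex regions (Fig.~\ref{fig:tree}). Let $B$ be the side of the line $ab$ that does not contain $c$, let $A$ be the wedge $bac$ with apex $a$, and let $C$ be the third region. Start with the path $\langle b,a,c\rangle$, and join the points of $S$ in $A$, $B$, $C$ to $a$, $b$, $c$, respectively. By general position this is a spanning tree. It is plane, because the path lies on the boundaries of the regions and each star lies, except for its center, inside its own region.

The neighbors of $a$ lie in the closure of $A$, so they are $\preceq a$. The line $ab$ has the equation $\eta-\eta(b)=s\,(\xi-\xi(b))$ with $s\ge0$, and at $c$ the left side is smaller than the right. Hence every $p\in S\cap B$ satisfies
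\[
\eta(p)-\eta(b)>s\,\bigl(\xi(p)-\xi(b)\bigr)\ge0,
\]
where we used that $b$ minimizes $\xi$. So all neighbors of $b$ are $\succeq b$. The line $ac$ separates $C$ from $b$, and the same argument with $\xi$ and $\eta$ exchanged shows that all neighbors of $c$ are $\succeq c$. All other vertices are leaves, and the construction is complete.

For tightness we use an example as in~\cite{CKLR,AGP}. Take the corners of an equilateral triangle $uvw$ and $n-3$ further points on the side $vw$. The star centered at $u$ has two edges that form an angle of $\frac{\pi}{3}$. In any other spanning tree, some neighbor $x$ of $u$ has a second neighbor $x'$ on $vw$, and $\angle uxx'\ge\frac{\pi}{3}$. Now move the points into general position, changing each angle by less than $\varepsilon$. Then every spanning tree has two adjacent edges at an angle larger than $\frac{\pi}{3}-\varepsilon$, so it is not $(\frac{5\pi}{3}+\varepsilon)$-open.
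\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.15cm,0cm)},y={(0.575cm,0.996cm)}]
\draw[gray,->] (0,0)--(5.6,0) node[right,black]{$\xi$};
\draw[gray,->] (0,0)--(0,3.9) node[above,black]{$\eta$};
\coordinate (a) at (3,2.4);
\coordinate (b) at (0,1.6);
\coordinate (c) at (2,0);
\draw[dashed] (-0.75,1.4)--(5.25,3);
\draw[dashed] (c)--(1.75,-0.6);
\draw[very thick] (b)--(a)--(c);
\foreach \u/\v in {0.5/3.3,1.8/3.5,3.4/3.3}{\draw (b)--(\u,\v); \fill (\u,\v) circle (1.5pt);}
\foreach \u/\v in {0.5/1.0,1.4/0.6}{\draw (a)--(\u,\v); \fill (\u,\v) circle (1.5pt);}
\foreach \u/\v in {4.2/0.4,4.6/1.4,3.9/2.1}{\draw (c)--(\u,\v); \fill (\u,\v) circle (1.5pt);}
\fill (a) circle (2.2pt) node[above]{$a$};
\fill (b) circle (2.2pt) node[above left]{$b$};
\fill (c) circle (2.2pt) node[below right]{$c$};
\node at (0.7,0.4){$A$};
\node at (2.6,3.7){$B$};
\node at (5.1,2.1){$C$};
\end{tikzpicture}
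\caption{The path $\langle b,a,c\rangle$ and the three stars.}
\label{fig:tree}
\end{figure}

The tree has at most three inner vertices, and hence diameter at most four. So the additional properties obtained in~\cite{AGP} can be had without crossings.

\subsection{Spanning Trees of Bounded Vertex Degree}\label{sec:degree}

The construction in~\cite{A} recurses on diameters to obtain degree four, and then lowers the degree by a detour through two tangent points. We show that the detour alone is enough.

\begin{theorem}
Every set $S$ has a $\frac{3\pi}{2}$-open plane spanning tree of maximum degree at most three. The bound is best possible, even if degrees up to $|S|-2$ are allowed.
\end{theorem}

\begin{proof}
We show by induction on $|S|$ that, in addition, a prescribed vertex $a$ of $\CH(S)$ can be given degree at most one. This is trivial for $|S|=1$. Otherwise let $c\in S$ be farthest from $a$, and rotate $S$ so that $c$ is vertically above $a$. Then $c$ is the unique highest point. If $S\setminus\{a,c\}$ lies on one side of the line $ac$, then $S$ lies in a quadrant with apex $c$. In this case apply induction to $S\setminus\{a\}$ and $c$, and add the edge $ac$.

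Otherwise the neighbors $p,q$ of $a$ on $\CH(S)$ lie on opposite sides of the line $ac$. By symmetry assume that $p$ is on the left and is at least as high as $q$. Since $\angle paq<\pi$, the point $p$ is higher than $a$. The segment $pq$ meets the ray $ac$ below $c$, so the line $pq$ separates $a$ from $c$. The points of $S\setminus\{a,p,q,c\}$ thus fall into three disjoint open convex regions:
\begin{itemize}
\item the triangle $R_p=apq$, which together with $a$ and $q$ lies in the closed lower right quadrant at $p$;
\item the wedge $R_q=pqc$ with apex $q$, which together with $p$ and $c$ lies in the closed upper left quadrant at $q$;
\item the region $R_c$ of points that are lower than $c$, separated from $a$ by the line $pq$, and separated from $p$ by the line $qc$. Together with $q$ it lies in the lower right quadrant at $c$.
\end{itemize}
For $x\in\{p,q,c\}$ apply induction to $(S\cap R_x)\cup\{x\}$ and its hull vertex $x$. The resulting tree lies in $R_x\cup\{x\}$. The three trees and the plane path $\langle a,p,q,c\rangle$, which avoids the regions, form the required tree.

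For tightness, take the example from Theorem~\ref{thm:tree} and move $u$ far away from $vw$ along the perpendicular bisector, before perturbing. The degree bound excludes the star at $u$, and every angle $\angle uxx'$ is now arbitrarily close to $\frac{\pi}{2}$.
\end{proof}

\section{Spanning Paths}

We keep the two-part induction hypothesis of~\cite{A} and its ways of extending a path. A nearest visible vertex replaces the outer normal cones in part~(1), and a single slope bound replaces the angle computations in part~(2).

\begin{theorem}\label{thm:path}
For every set $S$ the following hold.
\begin{itemize}
\item[(1)] Each vertex $q$ of $\CH(S)$ is the first vertex of a $\frac{5\pi}{4}$-open plane spanning path.
\item[(2)] For each edge $ab$ of $\CH(S)$, some $\frac{5\pi}{4}$-open plane spanning path begins with $\langle a,b\rangle$ or with $\langle b,a\rangle$.
\end{itemize}
\end{theorem}

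\begin{proof}
Call a path \emph{good} if it is plane and consecutive edges form angles of at most $\frac{3\pi}{4}$. A point $x$ outside a convex polygon $K$ \emph{sees} a vertex $p$ of $K$ if the segment $xp$ meets $K$ only in $p$. We use induction on $|S|$. Both parts are trivial for $|S|\le2$, so let $|S|\ge3$. In each step we prefix a path with edges that meet its convex hull only in its first vertex, so no crossings arise.

\medskip\noindent\textbf{Induction for (1).}
Let $K=\CH(S\setminus\{q\})$. Among the vertices of $K$ seen by $q$, let $p$ be nearest to $q$, and let $y\in S\setminus\{q,p\}$ minimize $\angle qpy$. No further point $r\in S$ lies on the same side of the line $py$ as $q$. Indeed, by the choice of $y$ the ray $pq$ would then enter the triangle $ypr$, and $q$ would not see $p$. So $py$ is an edge of $K$, and $q$ sees $y$. Hence $|qy|\ge|qp|$, which gives $\angle qyp<\frac{\pi}{2}$.

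If $\angle qpy\le\frac{3\pi}{4}$, apply (2) to $S\setminus\{q\}$ and the edge $py$. Whichever way the path begins, we can prefix $q$.

Otherwise all points of $S\setminus\{q,p\}$ lie within an angle of $\frac{\pi}{4}$ of the ray from $p$ that points away from $q$. Thus $\angle ypr\le\frac{\pi}{2}$ for all of these points $r$. Apply (1) to $S\setminus\{q,y\}$ and $p$, and prefix $\langle q,y\rangle$.

\medskip\noindent\textbf{Induction for (2).}
If the interior angle of $\CH(S)$ at $a$ is at most $\frac{3\pi}{4}$, apply (1) to $S\setminus\{b\}$ and $a$, and prefix $b$. The same works with $a$ and $b$ exchanged, so assume that both angles exceed $\frac{3\pi}{4}$.

Place $ab$ horizontally, with $a$ on the left and $K=\CH(S\setminus\{a,b\})$ above it. The other hull neighbors $u$ of $a$ and $v$ of $b$ belong to $K$. They lie to the left of $a$ and to the right of $b$, respectively, and the slopes of $ua$ and $bv$ lie in $(-1,1)$. Let $e_1,\dots,e_m$ be, from left to right, the lower edges of $K$ that meet the open vertical strip between $a$ and $b$. Let $\ell_i$ be the line through $e_i$. It passes above a point of the segment $ab$ but not above $u$ or $v$. Therefore
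\begin{equation}\label{eq:slope}
\text{every $\ell_i$ has slope in $(-1,1)$.}
\end{equation}
Each $\ell_i$ passes above at least one of $a$ and $b$, and contains neither. Also $\ell_1$ passes above $a$, and $\ell_m$ passes above $b$.

\smallskip\noindent\textbf{Case 1} \emph{Some $\ell_i$ passes above both $a$ and $b$.}
Let $e_i=yz$, with $y$ to the left of $z$. Then $b$ sees $y$, and $y$ is higher than $b$ and to its left. So $\angle aby<\frac{\pi}{2}$, and \eqref{eq:slope} gives $\angle byz<\frac{\pi}{2}+\frac{\pi}{4}$. Thus $\langle a,b,y,z\rangle$ is good, and by symmetry so is $\langle b,a,z,y\rangle$. Apply (2) to $S\setminus\{a,b\}$ and $yz$, and prefix $\langle a,b\rangle$ or $\langle b,a\rangle$ accordingly.

\smallskip\noindent\textbf{Case 2} \emph{No $\ell_i$ passes above both.}
Then for some $i$ the line $\ell_i$ passes above $a$ and below $b$, while $\ell_{i+1}$ passes below $a$ and above $b$. The common vertex $p$ of $e_i$ and $e_{i+1}$ lies in the strip and is seen by both $a$ and $b$. The segment $ap$ is less steep than $\ell_{i+1}$, and $bp$ is less steep than $\ell_i$. By \eqref{eq:slope}, the angles $\angle bap$ and $\angle abp$ are less than $\frac{\pi}{4}$, so $\angle apb>\frac{\pi}{2}$. Consequently every ray from $p$ forms an angle of at most $\frac12(2\pi-\frac{\pi}{2})=\frac{3\pi}{4}$ with $pa$ or with $pb$. Apply (1) to $S\setminus\{a,b\}$ and $p$, and prefix $\langle b,a\rangle$ or $\langle a,b\rangle$ accordingly.
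\end{proof}

\section{Conclusion and open problems}

The bound $\frac{5\pi}{3}$ for spanning trees follows from one extremal triple and a partition of the plane into three convex regions. For paths, Aichholzer et al.~\cite{A} conjecture that $\frac{5\pi}{4}$ can be raised to $\frac{3\pi}{2}$, and to our knowledge this remains open. Our induction step for part~(1) of Theorem~\ref{thm:path} also works with angles of at most $\frac{2\pi}{3}$, but the step for part~(2) does not. Does every point set in general position have a $\frac{4\pi}{3}$-open spanning path?

\end{document}
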